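\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\st}{:}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Almost all complex objects are nonstochastic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Vovk has shown that the universal measure of the $(\alpha,\beta)$-nonstochastic objects
  is within a constant factor of the tail $\tau(\alpha)$ of the universal measure
  when $\beta$ is computably bounded in $\alpha$.
  We prove that the ratio of the two tends to~$1$,
  for every choice of the universal measure and of the optimal decoder.
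  Hence almost all objects of high complexity are nonstochastic,
  where only a positive fraction was known to be.
  We also remove the restriction on $\beta$:
  the measure is always asymptotically sandwiched between two values of $\tau$,
  taken at the largest numbers not exceeding $\max(\alpha,\beta)$
  whose complexities are at most $\alpha\pm O(1)$.
  The natural simplification of this formula is false.
  Finally, we show that the known exponential bound for non-quasi-stochastic objects
  holds even for $\beta=0$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Kolmogorov called a finite object stochastic if it is a typical element of a simple finite set,
and in 1981 he asked how numerous the exceptions are
(see \cite[Appendix~B]{Vovk:nonstochastic} for the history).
The classical answers \cite{Shen:1983,Vyugin:1985,Vereshchagin/Shen:2017}
concern binary strings of a given length,
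and their leading term is $2^{-\alpha}$,
where $\alpha$ bounds the complexity of the set.

Vovk \cite{Vovk:nonstochastic} removed the length from the question
and found a very different answer.
Let $\NNN_{\alpha,\beta}$ be the set of $(\alpha,\beta)$-nonstochastic objects,
$\m$ the universal measure, and $\tau$ its tail.
His main result \cite[Theorem~1]{Vovk:nonstochastic} is
\begin{equation}\label{eq:old}
  \m(\NNN_{\alpha,\beta})=\Theta(\tau(\alpha))
\end{equation}
for $\beta$ bounded by a computable function of $\alpha$.
For unrestricted $\beta$ he obtains \cite[Theorem~14]{Vovk:nonstochastic}
\begin{equation}\label{eq:old-all}
  \m(\NNN_{\alpha,\beta})
  =
  \Theta\left(\tau(\max(\alpha,\beta))+2^{-\alpha+O(\log(\alpha+2))}\right).
\end{equation}
To our knowledge these are the best estimates available.
The sequel \cite{Vovk:nonrandom} studies another regime,
in which $\alpha$ is a function of the complexity of the object.

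Since $\m$ itself is defined only up to a constant factor,
one might expect the constants hidden in \eqref{eq:old} to depend on the choices made.
In Sect.~\ref{sec:main} we show that they do not:
both can be replaced by $1+o(1)$ (Theorem~\ref{thm:main}).
The reason is that numbers which are large but simple
carry a vanishing share of the tail of $\m$ (Theorem~\ref{thm:simple}).
We derive this from a fact about series with a Martin-L\"of random sum,
whose closest relative is the limit theorem of Barmpalias and Lewis-Pye \cite{BLP:2017}.

Section~\ref{sec:all} treats all $\beta\in[0,\infty]$, still with the constant $1$.
In particular, it replaces the term $O(\log(\alpha+2))$ in the upper bound of \eqref{eq:old-all}
by the optimal $K(\alpha)$.
Section~\ref{sec:quasi} is about probability measures as models,
and the proofs are in Appendix~\ref{app:proofs}.

We follow the notation of \cite{Vovk:nonstochastic}.
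Objects are identified with elements of $\N:=\{1,2,\dots\}$;
$\N_0:=\N\cup\{0\}$, $[n]:=\{1,\dots,n\}$, and logarithms are binary.
Prefix and plain complexities are denoted by $K$ and $C$.
We fix an optimal prefix-free decoder $U$ defining $K$
and, independently, a universal lower semicomputable semimeasure $\m$ on $\N$,
extended to sets by additivity.
For $t\ge0$,
\[
  \tau(t):=\m(\{n\st n>t\}),
  \qquad
  \sigma(t):=\m(\{n\st K(n)>t\}),
\]
and $\tau(\infty):=0$.
We write $A\sim B$ for $A/B\to1$ and $A\lesssim B$ for $A=O(B)$.

\section{The exact asymptotics}
\label{sec:main}

Let $\alpha\in\N_0$ and $\beta\in[0,\infty]$.
An object $\omega$ is \emph{$(\alpha,\beta)$-stochastic}
if it belongs to a finite set $\Omega$ such that
\begin{equation}\label{eq:def}
  K(\Omega)\le\alpha
  \qquad\text{and}\qquad
  K(\omega\mid\Omega)\ge\log|\Omega|-\beta.
\end{equation}
The remaining objects form $\NNN_{\alpha,\beta}$.

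\begin{theorem}\label{thm:main}
  Let $g:\N_0\to\N_0$ be computable.
  As $\alpha\to\infty$, uniformly in $\beta\le g(\alpha)$,
  \[
    \m(\NNN_{\alpha,\beta})\sim\tau(\alpha).
  \]
\end{theorem}

For large $\alpha$, each $\omega\le\alpha$ is explained by the singleton $\{\omega\}$, so that
\begin{equation}\label{eq:inclusion}
  \NNN_{\alpha,\beta}\subseteq\{\omega\st\omega>\alpha\}
  \qquad\text{for all $\beta$}.
\end{equation}
The theorem says that this trivial inclusion is an equality
up to a set of vanishing relative measure.

The details of the definition do not matter here.
Theorem~\ref{thm:main} and Corollary~\ref{cor:conditional} below remain true
if in \eqref{eq:def} we replace $K(\Omega)$ by $C(\Omega)$,
or $K(\omega\mid\Omega)$ by any of $C(\omega\mid\Omega)$, $K(\omega)$, $C(\omega)$, or do both.
Kolmogorov's original definition is among these variants.

The main ingredient is the following property of the universal measure.

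\begin{theorem}\label{thm:simple}
  Let $g:\N_0\to\N_0$ be computable.
  As $t\to\infty$ in $\N_0$,
  \begin{equation}\label{eq:simple}
    \m(\{n\st n>t,\ K(n)\le g(t)\})=o(\tau(t)).
  \end{equation}
  In particular, $\sigma(t)\sim\tau(t)$,
  and $\tau(g(t))\sim\tau(t)$ provided $g(t)\ge t$ for all $t$.
\end{theorem}

The last two relations were known up to constant factors
\cite[Lemmas~3 and~4]{Vovk:nonstochastic}.
The first of them lets us restate Theorem~\ref{thm:main}
as $\m(\NNN_{\alpha,\beta})\sim\sigma(\alpha)$,
a form that does not mention the ordering of the objects.

We can also identify the order of the remainder in Theorem~\ref{thm:main}.
Set
\[
  \delta(t):=\m(\{n\st n>t,\ K(n)\le t\});
\]
this equals $\tau(t)-\sigma(t)$ for large $t$.

\begin{proposition}\label{prop:remainder}
  Let $g:\N_0\to\N_0$ be computable.
  For large $\alpha$ and all $\beta\le g(\alpha)$,
  \[
    \m(\NNN_{\alpha,\beta})=\tau(\alpha)-\Theta(\delta(\alpha)).
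  \]
  No function $G:\N\to\N$ computable with an oracle for the halting problem
  satisfies $\delta(t)\le2^{-j}\tau(t)$ for all $j$ and all $t\ge G(j)$.
\end{proposition}

Thus the convergence in Theorem~\ref{thm:main} has no effective rate,
even relative to the halting problem.

\subsection*{The share of nonstochastic objects among complex ones}

By \cite[Theorem~6]{Vovk:nonstochastic},
the conditional universal measure of nonstochastic objects
given high complexity is bounded away from~$0$.
In fact it tends to~$1$.

\begin{corollary}\label{cor:conditional}
  Let $g:\N_0\to\N_0$ be computable.
  As $u:=\max(\alpha,k)\to\infty$, uniformly in $\beta\le g(u)$,
  \[
    \m\bigl(\NNN_{\alpha,\beta}\cap\{\omega\st K(\omega)>k\}\bigr)\sim\tau(u).
  \]
  As $k\to\infty$, uniformly in $\alpha,\beta\le g(k)$,
  \[
    \m(\NNN_{\alpha,\beta}\mid K>k)\to1.
  \]
\end{corollary}

\section{The whole range of $\beta$}
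\label{sec:all}

For $s\in\N_0$ and $x\in[0,\infty]$ define the \emph{truncated busy beaver function}
\[
  \BB(s,x):=\max\{n\in\N\st n\le x,\ K(n)\le s\},
\]
with $\max\emptyset:=0$.
The usual busy beaver function is $\BB(s):=\BB(s,\infty)$.
Numbers of this kind are used in \cite{Vovk:nonstochastic} to prove upper bounds.
The next theorem shows that they give the full answer.

\begin{theorem}\label{thm:all}
  There is a constant $c\in\N$ such that,
  for all large $\alpha$ and all $\beta\in[0,\infty]$,
  \[
    (1-o(1))\,\tau\bigl(\BB(\alpha+c,t)\bigr)
    \le
    \m(\NNN_{\alpha,\beta})
    \le
    \tau\bigl(\BB(\alpha-c,t)\bigr),
  \]
  where $t:=\max(\alpha,\beta)$ and $o(1)\to0$ as $\alpha\to\infty$, uniformly in $\beta$.
\end{theorem}

The two bounds differ only by the factor $1-o(1)$ and an additive constant in $\alpha$.
Eliminating the truncated busy beaver function gives a sharp form of \eqref{eq:old-all}.

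\begin{theorem}\label{thm:tau}
  As $\alpha\to\infty$, uniformly in $\beta\in[0,\infty]$,
  \begin{equation}\label{eq:tau}
    (1-o(1))\,\tau(\max(\alpha,\beta))
    \le
    \m(\NNN_{\alpha,\beta})
    \le
    \tau(\max(\alpha,\beta))+O\bigl(2^{-\alpha+K(\alpha)}\bigr).
  \end{equation}
  Moreover, $\m(\NNN_{\alpha,\beta})\sim\tau(\max(\alpha,\beta))$
  uniformly in $\beta\le\BB(\alpha-K(\alpha))$.
\end{theorem}

The term $K(\alpha)$ in \eqref{eq:tau} is optimal among upper semicomputable functions.
Such a function $f:\N_0\to\N_0$ satisfies $f\ge K-O(1)$ if $\sum_n2^{-f(n)}<\infty$.
If the series diverges, a theorem of G\'acs \cite{Gacs:1983} says that, for every constant $c$,
\begin{equation}\label{eq:Gacs}
  \tau(\BB(\alpha+c))>2^{-\alpha+f(\alpha)}
  \qquad\text{for infinitely many $\alpha$}
\end{equation}
(see \cite[Theorem~2]{Andreev:2017} and, for this form,
the proof of \cite[Theorem~8]{Vovk:nonstochastic}).
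Applying this to $f+1,f+2,\dots$ and using Theorem~\ref{thm:all} with $\beta=\infty$,
we see that $f$ cannot replace $K$ in \eqref{eq:tau}.

It is tempting to simplify Theorem~\ref{thm:all} to
\begin{equation}\label{eq:guess}
  \m(\NNN_{\alpha,\beta})
  =
  \Theta\Bigl(\tau\bigl(\min(\max(\alpha,\beta),\BB(\alpha))\bigr)\Bigr),
\end{equation}
which is correct up to factors polynomial in $\alpha$.
But additive constants in $\alpha$ cannot be ignored,
and \eqref{eq:guess} is false even if we allow for them.

\begin{theorem}\label{thm:sharp}
  \begin{enumerate}
  \item[(a)]
    There is $c\in\N$ such that, for infinitely many $\alpha$,
    \[
      \m(\NNN_{\alpha,\infty})
      \ge
      \frac{\alpha}{c\log^2\alpha}\,\m(\NNN_{\alpha+c,\infty}).
    \]
  \item[(b)]
    For every $d\in\N_0$ there is $\eta>0$ such that,
    for infinitely many $\alpha$, some $\beta\in[\alpha,\infty)$ satisfies
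    \[
      \m(\NNN_{\alpha,\beta})
      \ge
      \alpha^{\eta}\,\tau\bigl(\min(\beta,\BB(\alpha-d))\bigr).
    \]
  \end{enumerate}
\end{theorem}

Padding all descriptions with $c$ bits gives another optimal decoder,
and its set $\NNN_{\alpha+c,\infty}$ is our $\NNN_{\alpha,\infty}$.
By (a), therefore, the very order of magnitude of $\m(\NNN_{\alpha,\infty})$ depends on the decoder.
The same holds for huge finite $\beta$,
since $\NNN_{\alpha,\beta}=\NNN_{\alpha,\infty}$ once $\beta$ is large enough for the given $\alpha$.
So no decoder-independent expression can describe $\m(\NNN_{\alpha,\beta})$
over the whole range, even up to a constant factor.

\section{Quasi-stochasticity with zero deficiency}
\label{sec:quasi}

Call a probability measure on $\N$ \emph{elementary}
if its support is finite and its values are rational.
An object $\omega$ is \emph{$(\alpha,\beta)$-quasi-stochastic}
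if some elementary $Q$ satisfies $K(Q)\le\alpha$, $Q(\omega)>0$, and
$K(\omega\mid Q)\ge-\log Q(\omega)-\beta$.
Let $\NNN^{\mathrm{q}}_{\alpha,\beta}$ consist of all other objects.
Building on Epstein and Levin \cite{Epstein/Levin:2011},
Vovk \cite[Theorem~7]{Vovk:nonstochastic} proves
\[
  \m(\NNN^{\mathrm{q}}_{\alpha,\beta})
  \le
  c\left(2^{-\alpha+K(\alpha)}+2^{-2^{\beta/2-c}}\right).
\]
For a fixed $\beta$ this bound does not tend to $0$.
Its second term can be deleted.

\begin{theorem}\label{thm:quasi}
  There is $c>0$ such that
  $\m(\NNN^{\mathrm{q}}_{\alpha,\beta})\le c2^{-\alpha+K(\alpha)}$
  for all $\alpha\in\N_0$ and all $\beta\ge0$.
\end{theorem}

Here too $K(\alpha)$ is optimal, for every $\beta$.
This follows from \eqref{eq:Gacs},
because no $\omega>\BB(\alpha+c)$ lies in the support of an elementary $Q$ with $K(Q)\le\alpha$
if $c$ is large enough.
Since $\sigma(k)\sim\tau(k)\gtrsim k^{-2}$,
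Theorem~\ref{thm:quasi} and Corollary~\ref{cor:conditional} give an extreme contrast.
For any computable $g$,
almost all objects of complexity above $k$ are $(k,0)$-quasi-stochastic
and yet $(g(k),g(k))$-nonstochastic.

\section{Conclusion}

Under the universal measure and for computably related thresholds,
being large, being complex, and being nonstochastic are asymptotically the same event.
For arbitrary $\beta$, nonstochasticity amounts to exceeding
the last number up to $\max(\alpha,\beta)$ that has complexity at most $\alpha+O(1)$.
We have not obtained an equally precise description for probability measures as models:
$\m(\NNN^{\mathrm{q}}_{\alpha,0})$ lies between $\tau(\BB(\alpha+c))$ and $c2^{-\alpha+K(\alpha)}$,
and we do not know whether it is $O(\tau(\BB(\alpha-c)))$.

\appendix
\section{Proofs}
\label{app:proofs}

The lower bounds start from the observation of G\'acs, Tromp, and Vit\'anyi \cite{GTV:2001}
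that the complexity of a stochastic object is simple;
Vovk \cite{Vovk:nonstochastic} was the first to use it for this problem.
The new step is Lemma~\ref{lem:series}, which makes the simple numbers negligible.
The upper bounds use online covering procedures,
in the tradition of Vereshchagin and Vit\'anyi \cite{Vereshchagin/Vitanyi:2004}
and of Andreev's proof of \cite[Theorem~1(i)]{Andreev:2017}.

We use the following standard facts \cite{SUV:2017,Downey/Hirschfeldt:2010}.
The semimeasure $\m$ dominates every lower semicomputable semimeasure up to a constant factor,
and $\m=\Theta(2^{-K})$.
We have $K(x,y)=K(x)+K(y\mid x,K(x))+O(1)$.
The halting probability of $U$ is Martin-L\"of random and computes the halting problem.
A random real lies in only finitely many members
of any computable sequence of rational intervals of finite total length (Solovay's criterion).
Finally, Chaitin's counting bound gives, for all $D\subseteq\N$,
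\begin{equation}\label{eq:counting}
  \m(\{\omega\st K(\omega)\in D\})\lesssim\m(D).
\end{equation}
Indeed, $2^{-n}$ times the number of halting programs of length $n$
is a lower semicomputable semimeasure in $n$,
and it dominates $\m(\{\omega\st K(\omega)=n\})$ up to a constant factor.

\subsection{Series with a random sum}
\label{app:series}

Let $w_1,w_2,\dots$ be a computable sequence of nonnegative rational numbers
whose sum $W$ is finite and Martin-L\"of random.
Write $w(E):=\sum_{s\in E}w_s$, $W_t:=w([t])$, and $\rho(t):=W-W_t>0$.
Intervals of indices, such as $(t,u]$, consist of integers.

\begin{lemma}\label{lem:series}
  If $h:\N\to\N_0$ is computable and $h(s)\to\infty$, then
  \[
    B(t):=w(\{s\st s>t,\ h(s)\le t\})=o(\rho(t)).
  \]
\end{lemma}

When $h$ is bounded below by a computable increasing unbounded function,
this follows from the theorem of Barmpalias and Lewis-Pye
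that all computable increasing approximations to $W$ converge equally fast
(\cite{BLP:2017}; see also \cite{Miller:2017,Andreev/Shen:2025}).
We need functions $h$ that have no such lower bound.
The nested sets in the proof are in the spirit of classical upcrossing arguments.

\begin{proof}
  First we recall the known fact that every computable sequence $t_0<t_1<\cdots$ satisfies
  \begin{equation}\label{eq:no-speedup}
    \Delta_i:=w((t_i,t_{i+1}])=o(\rho(t_{i+1})).
  \end{equation}
  For $L\in\N$, the real intervals $(W_{t_{i+1}},W_{t_{i+1}}+L\Delta_i)$
  have total length at most $LW$.
  Only finitely many of them contain $W$,
  and so $\rho(t_{i+1})\ge L\Delta_i$ for all large $i$.

  Suppose the lemma fails.
  Fix a rational $\epsilon\in(0,1)$ such that $B(t)>2\epsilon\rho(t)$ for infinitely many $t$.
  Call an interval $(t,u]$ \emph{heavy} if
  \[
    w(\{s\in(t,u]\st h(s)\le t\})\ge\epsilon\,w((t,u]).
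  \]
  Given a decidable set $E\subseteq\N$, define \emph{cuts} $0=t_0<t_1<\cdots$
  by letting $t_{i+1}$ be the least $u>t_i$ such that $u\notin E$ or $(t_i,u]$ is not heavy.
  If there is no such $u$, then $t_i$ is the last cut and we put $t_{i+1}:=\infty$.
  Set
  \[
    E':=\bigcup_i\{s\st t_i<s<t_{i+1},\ h(s)>t_i\}.
  \]
  This set is decidable, uniformly in a decision procedure for $E$.
  It has two further properties.

  \emph{We have $w(E')\le(1-\epsilon)w(E)$.}
  If $t_i<u<t_{i+1}$, the interval $(t_i,u]$ is heavy and is contained in $E$,
  and so $w(E'\cap(t_i,u])\le(1-\epsilon)w((t_i,u])$.
  Take the supremum over $u$ and sum over $i$.

  \emph{If $E$ is cofinite, so is $E'$.}
  Suppose that there are infinitely many cuts.
  Then they form a computable sequence,
  and $(t_j,t_{j+1}]$ is not heavy for large $j$, because $t_{j+1}\in E$.
  For large $t$, choose $i$ with $t_i\le t<t_{i+1}$.
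  Since $t<t_j$ for $j>i$,
  \begin{align*}
    B(t)
    &\le
    \Delta_i+\sum_{j>i}w(\{s\in(t_j,t_{j+1}]\st h(s)\le t_j\})\\
    &\le
    \Delta_i+\epsilon\rho(t_{i+1})
    \le
    (\epsilon+o(1))\rho(t)
  \end{align*}
  by \eqref{eq:no-speedup}.
  This contradicts the choice of $\epsilon$.
  So there is a last cut $t_i$,
  and $E'$ contains every $s>t_i$ with $h(s)>t_i$.
  As $h(s)\to\infty$, the set $E'$ is cofinite.

  Now let $E_0:=\N$ and $E_{n+1}:=E_n'$.
  These sets are uniformly decidable and cofinite, and $w(E_n)\le(1-\epsilon)^nW$.
  Let $V_n$ be the union of the real intervals
  \[
    \bigl(W_a,\;W_a+2w((a,u])\bigr)
  \]
  over all integers $0\le a<u$ with $a\notin E_n$ and $(a,u]\subseteq E_n$.
  For a fixed $a$ these intervals are nested,
  and for different $a$ the sets $(a,u]$ are disjoint.
  Hence $V_n$ has Lebesgue measure at most $2w(E_n)\le2(1-\epsilon)^nW$.
  Taking the largest $a\in\N_0\setminus E_n$ and a large $u$ shows that $W\in V_n$.
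  The sets $V_n$ are uniformly effectively open,
  so $W$ is not Martin-L\"of random, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}
\label{app:simple}

From now on we use one particular series.
Enumerate the halting programs of $U$ without repetitions,
listing at most one at each step $s\in\N$.
Delay the listing where necessary so that the program $p_s$ listed at step $s$ satisfies $U(p_s)\le s$.
Put $w_s:=2^{-|p_s|}$, and put $w_s:=0$ if step $s$ is idle.
Then $W$ is the halting probability of $U$.

Since $w$ is a computable semimeasure, $w_s\lesssim\m(s)$.
Conversely, a shortest program for a number $n>t$ is listed at a step $s>t$.
This gives the known relation (cf.\ \cite[Theorem~3]{Andreev:2017})
\begin{equation}\label{eq:rho}
  \rho=\Theta(\tau).
\end{equation}

To prove \eqref{eq:simple} we may assume that $g$ is increasing and unbounded.
Set
\begin{equation}\label{eq:h}
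  h(s):=\min\{j\in\N_0\st|p_s|\le g(j)\},
\end{equation}
with $h(s):=s$ for idle steps.
There are finitely many programs of each length, and so $h(s)\to\infty$.
If $n>t$ and $K(n)\le g(t)$,
a shortest program for $n$ is listed at a step $s>t$ with $h(s)\le t$.
Therefore
\begin{equation}\label{eq:via-B}
  \m(\{n\st n>t,\ K(n)\le g(t)\})\lesssim B(t),
\end{equation}
and \eqref{eq:simple} follows from Lemma~\ref{lem:series} and \eqref{eq:rho}.

For large $t$, $K(n)>t$ implies $n>t$,
so $\tau(t)-\sigma(t)=\delta(t)=o(\tau(t))$.
Every $n\in(t,g(t)]$ has $K(n)\le g(t)+O(1)$,
so \eqref{eq:simple} also gives $\tau(t)-\tau(g(t))=o(\tau(t))$.
\qed

\subsection{Proofs of Theorems~\ref{thm:all} and~\ref{thm:main} and of Corollary~\ref{cor:conditional}}
\label{app:all}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
  Both $\tau(t)$ and $\BB(\cdot,t)$ depend only on the integer part of $t$,
  so we may take $t:=\max(\alpha,\lfloor\beta\rfloor)\in\N_0\cup\{\infty\}$.
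  Throughout, $\alpha$ is larger than a constant that does not depend on $\beta$.

  For the upper bound let $b:=\BB(\alpha-c,t)$.
  If $b\le\alpha$, use \eqref{eq:inclusion}.
  If $b>\alpha$, then $b\le\beta$.
  The set $\Omega:=[b]$ has $\log|\Omega|\le\beta$ and, for a large enough $c$, $K(\Omega)\le\alpha$.
  So all $\omega\le b$ are $(\alpha,\beta)$-stochastic.

  For the lower bound let $b:=\BB(\alpha+c,t)$.
  Since $K(\alpha)\le\alpha$, we have $\alpha\le b\le t$.
  For $u\in\N_0$ put
  \[
    D_u:=\{n\st n>u,\ K(n)\le9u\},
  \]
  and put $D_\infty:=\emptyset$.
  Let $\omega>b$ be $(\alpha,\beta)$-stochastic, with witness $\Omega$,
  and let $\ell:=\lceil\log|\Omega|\rceil$.
  We can specify $\omega$ by $\Omega$ and an $\ell$-bit index,
  and $K(\omega\mid\Omega)\le K(\omega)+O(1)$.
  Hence
  \begin{equation}\label{eq:two-sided}
    \ell-\beta-O(1)\le K(\omega)\le\ell+\alpha+O(1),
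    \qquad
    K(\ell)\le\alpha+O(1).
  \end{equation}
  Take $c$ so large that $K(\lfloor\ell/3\rfloor)\le K(\Omega)+c$ for all $\Omega$.
  There are two cases.
  \begin{itemize}
  \item
    If $\lfloor\ell/3\rfloor\le t$, then $\lfloor\ell/3\rfloor\le b$ by the definition of $b$.
    So $K(\omega)\le3b+\alpha+O(1)\le9b$, that is, $\omega\in D_b$.
  \item
    Otherwise $t$ is finite and $\ell>3t$.
    By \eqref{eq:two-sided}, $K(\omega)\ge2t-O(1)>t$ and $|K(\omega)-\ell|=O(t)$.
    So $K(K(\omega))\le K(\ell)+O(\log t)\le9t$, that is, $K(\omega)\in D_t$.
  \end{itemize}
  By \eqref{eq:counting}, the stochastic objects above $b$ have measure at most
  $\m(D_b)+O(\m(D_t))$.
  As $\alpha\le b\le t$, Theorem~\ref{thm:simple} shows that this is $o(\tau(b))$ uniformly in $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We may assume that $g(\alpha)\ge\alpha$.
  Since $\BB(\alpha+c,t)\le t\le g(\alpha)$,
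  Theorems~\ref{thm:all} and~\ref{thm:simple} give
  $\m(\NNN_{\alpha,\beta})\ge(1-o(1))\tau(g(\alpha))\sim\tau(\alpha)$.
  The upper bound is \eqref{eq:inclusion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conditional}]
  Assume that $g(u)\ge u$.
  For large $u$, the sets $\NNN_{g(u),g(u)}$ and $\{\omega\st K(\omega)>u\}$
  are contained in $\{\omega\st\omega>u\}$.
  Both have measure $(1-o(1))\tau(u)$ by Theorems~\ref{thm:main} and~\ref{thm:simple},
  and hence so does their intersection.
  The set in the first statement lies between this intersection and $\{\omega\st\omega>u\}$.
  For the second statement, consider the intersection for $u:=k$
  and divide by $\sigma(k)\sim\tau(k)$.
\end{proof}

For the variants of \eqref{eq:def} listed in Sect.~\ref{sec:main},
define $\BB$ and choose $c$ using the complexity, $K$ or $C$, that is applied to $\Omega$.
Since $C\le K+O(1)$ and $K\le2C+O(1)$,
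the inequalities \eqref{eq:two-sided} hold with $2\alpha$ in place of $\alpha$.
The constant $9$ leaves room for this, and the three proofs are otherwise unchanged.

\subsection{Proof of Theorem~\ref{thm:tau}}
\label{app:tau}

We begin with a coding device also used in \cite{Andreev:2017,Vovk:nonstochastic}.

\begin{lemma}\label{lem:list}
  Suppose an algorithm, given $r\in\N_0$, enumerates $O(2^r)$ finite objects.
  There is $d\in\N$ such that, whenever $r=s-K(s)-d\ge0$,
  all objects enumerated for $r$ have prefix complexity at most $s$.
\end{lemma}

\begin{proof}
  Shortest descriptions of $s$ and $d$ determine $r$.
  Append the position of the object in the enumeration, written with $r+O(1)$ bits.
  The result is a self-delimiting description of length $s-d+K(d)+O(1)$,
  which is at most $s$ for a large $d$.
\end{proof}

The next lemma sharpens \cite[Lemma~23]{Vovk:nonstochastic},
which has $O(\log(s+2))$ in place of $K(s)$.
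Let $\m_u$, $u\in\N$, be computable rational approximations increasing to $\m$.

\begin{lemma}\label{lem:gap}
  If $I\subseteq\N$ is an interval, finite or infinite, and $K(n)>s$ for all $n\in I$,
  then $\m(I)\lesssim2^{-s+K(s)}$.
\end{lemma}

\begin{proof}
  Given $r\in\N_0$, we mark numbers in stages.
  At stage $u$, look for an interval $J\subseteq[u]$ that contains no marks and has $\m_u(J)>2^{-r}$.
  If there is one, mark a median of $\m_u$ on $J$,
  that is, a point $y\in J$ such that each of $J\cap[1,y]$ and $J\cap[y,\infty)$
  carries at least half of $\m_u(J)$.

  Let $y<z$ be two marks.
  The later one was chosen in an interval that avoids the earlier one,
  so one of the two halves of that interval lies in $[y,z]$.
  Thus $\m([y,z])>2^{-r-1}$.
  Grouping the marks in consecutive pairs, we see that there are at most $2^{r+2}$ of them.
  In particular the marking stops,
  and so every interval that never receives a mark has measure at most $2^{-r}$.

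  Take $r:=s-K(s)-d$, with $d$ from Lemma~\ref{lem:list}; if $r<0$, the claim is trivial.
  All marks have complexity at most $s$.
  Hence $I$ contains none, and $\m(I)\le2^{-r}$.
\end{proof}

Let $t:=\max(\alpha,\beta)$.
The lower bound in \eqref{eq:tau} follows from Theorem~\ref{thm:all}, as $\BB(\alpha+c,t)\le t$.
For the upper bound write $\tau(\BB(\alpha-c,t))=\tau(t)+\m(I)$,
where $I:=\{n\in\N\st\BB(\alpha-c,t)<n\le t\}$,
and apply Lemma~\ref{lem:gap} with $s:=\alpha-c$.

For the last statement let $s:=\alpha-K(\alpha)$ and $N:=\BB(s)$.
For large $\alpha$ we have $K(\alpha)\le s$, so $\beta\le N$ implies $t\le N$.
Since $K(N+1)\le s+O(1)$, Theorem~\ref{thm:simple} gives
\[
  2^{-s}\lesssim\m(N+1)=\tau(N)-\tau(N+1)=o(\tau(N))=o(\tau(t)).
\]
So the error term in \eqref{eq:tau} is negligible.
\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
\label{app:sharp}

We use long runs of ones in the binary expansion of $W$.
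For $m\ge2$ let $k_m:=m\lceil\log m\rceil^2$ and $j_m:=\lfloor\log m\rfloor$.
The blocks of positions $(k_m,k_m+j_m]$ are disjoint, and $\sum_m2^{-j_m}=\infty$.
For each $m_0$, the sequences in which no block with $m\ge m_0$ is all ones
form an effectively closed null set.
Hence infinitely many blocks of $W$ are all ones.

Fix a large $m$ with this property, and write $k:=k_m$ and $j:=j_m$.
Let $x$ be the string of the first $k$ bits of $W$, and let $\xi:=0.x$, so that
\[
  \xi+2^{-k}-2^{-k-j}<W<\xi+2^{-k}.
\]
For $0\le i\le j$ let $T_i$ be the least $t$ with $W_t\ge\xi+2^{-k}-2^{-k-i}$.
Then $\rho(T_i)<2^{-k-i}$, and $\rho(T_i-1)>2^{-k-i-1}$ if $i<j$.
By \eqref{eq:rho},
\begin{equation}\label{eq:T}
  \tau(T_i)\lesssim2^{-k-i}\quad(i\le j),
  \qquad
  \tau(T_i-1)\gtrsim2^{-k-i}\quad(i<j).
\end{equation}
The string $x$ determines $k$, $j$, and all $T_i$.
Put $a:=K(x)$; as $W$ is random, $a=k+O(\log k)$.

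For $n\ge T_0$ let $i(n):=\max\{i\st T_i\le n\}$.
The first $k$ bits of $W_n$ are $x$, and so $K(n)\ge a-O(\log k)$.
If also $K(n)\le a+\log k$, then $|K(n)-k|=O(\log k)$.
The neighbours of $k$ in the sequence $(k_m)$ are at a distance $\gtrsim\log^2k$ from it,
so $k$ is the term of this sequence nearest to $K(n)$.
A shortest description of $n$ therefore yields $k$, then $x$, and then $i(n)$.
We have shown that
\begin{equation}\label{eq:decode}
  n\ge T_0,\ K(n)\le a+\log k
  \quad\Longrightarrow\quad
  K(x,i(n))\le K(n)+O(1).
\end{equation}
Consequently, for a constant $c_1\in\N$,
\begin{equation}\label{eq:jump}
  K(n)>a-c_1\ \text{ for all $n\ge T_0$},
  \qquad
  K(T_j)\le a+c_1.
\end{equation}
Let $c_0$ be the constant of Theorem~\ref{thm:all}.

(a)
Take $\alpha:=a-c_1-c_0$.
By \eqref{eq:jump}, $\BB(\alpha+c_0)<T_0$ and $\BB(a+c_1)\ge T_j$.
Theorem~\ref{thm:all} and \eqref{eq:T} give
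\[
  \m(\NNN_{\alpha,\infty})\gtrsim2^{-k},
  \qquad
  \m(\NNN_{\alpha+c,\infty})\lesssim2^{-k-j}
\]
for all $c\ge2c_0+2c_1$.
It remains to note that $2^j>m/2\gtrsim\alpha/\log^2\alpha$.

(b)
Take $\alpha:=a+c_1+d$, with $m$ large as compared with $d$.
Then $\BB(\alpha-d)\ge T_j$.
Consider the numbers $n\ge T_0$ with $K(n)\le\alpha+c_0$.
By \eqref{eq:decode} and the formula for the complexity of a pair,
they satisfy $K(i(n)\mid x,K(x))\le d+O(1)$.
So $i(n)$ takes at most $M$ values on them, where $M$ depends only on $d$.
Hence $\{0,\dots,j-1\}$ contains $L\ge j/(2M+2)$ consecutive integers $i,\dots,i+L-1$
none of which is such a value.
In other words, $K(n)>\alpha+c_0$ whenever $T_i\le n<T_{i+L}$.

Set $\beta:=T_{i+L}-1$.
Since $K(\alpha)=O(\log k)$, \eqref{eq:jump} gives $\alpha<T_0$, and so $\alpha\le\beta$.
We have $\BB(\alpha+c_0,\beta)<T_i$,
so Theorem~\ref{thm:all} and \eqref{eq:T} yield $\m(\NNN_{\alpha,\beta})\gtrsim2^{-k-i}$.
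On the other hand,
\[
  \tau\bigl(\min(\beta,\BB(\alpha-d))\bigr)
  =
  \tau(\beta)
  \sim
  \tau(T_{i+L})
  \lesssim
  2^{-k-i-L}.
\]
The ratio is $\gtrsim2^L\ge(m/2)^{1/(2M+2)}$,
and any positive $\eta<1/(2M+2)$ will do.
\qed

\subsection{Proof of Proposition~\ref{prop:remainder}}
\label{app:remainder}

Let $\delta_g(t)$ denote the left-hand side of \eqref{eq:simple},
and let $\delta^-(t):=\m(\{n\st n>t,\ K(n)\le t/2\})$.
We first show that, for every computable $g$ and large $t$,
\begin{equation}\label{eq:compress}
  \delta_g(t)\lesssim\delta^-(t).
\end{equation}
Assume that $g$ is increasing and unbounded, and define $h$ by \eqref{eq:h}.
By \eqref{eq:via-B} it suffices to bound $B(t)$.

Let $\mu:=\min\{K(n)\st n>t\}$.
For any computable $f$ we have $f(\mu)\le t$ for large $t$,
because $K(f(\mu))=O(\log\mu)<\mu$.
In particular $\mu\le t/2$, so $2^{-\mu}\lesssim\delta^-(t)$.
A step $s$ with $w_s>0$ and $h(s)\le4\mu$ has $K(s)\le g(4\mu)+O(1)\le t/2$.
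As $w_s\lesssim\m(s)$, these steps contribute $O(\delta^-(t))$ to $B(t)$.

To handle the other steps, for each $j\in\N_0$
round the running sum of $w$ over $\{s\st h(s)=j\}$
down to a multiple of $2^{-\lfloor j/4\rfloor}$.
Let $\nu(s)$ be the increment at step $s$ of the rounded sum for $j=h(s)$.
This is a computable semimeasure, so $\nu\lesssim\m$.
If $\nu(s)>0$ and $h(s)\le t$, then $\nu(s)\ge2^{-t/4}$,
and hence $K(s)\le t/4+O(1)\le t/2$.
Rounding loses at most $2^{-\lfloor j/4\rfloor}$ for each $j$, so
\[
  w(\{s>t\st4\mu<h(s)\le t\})
  \le
  \nu(\{s>t\st h(s)\le t\})+\sum_{j>4\mu}2^{-\lfloor j/4\rfloor}
  \lesssim
  \delta^-(t).
\]
This proves \eqref{eq:compress}, and in particular $\delta=\Theta(\delta^-)$.

By \eqref{eq:inclusion}, $R:=\tau(\alpha)-\m(\NNN_{\alpha,\beta})$
is the measure of the stochastic objects above $\alpha$.
Singletons show that $R\ge\delta^-(\alpha)$.
For $\beta\le g(\alpha)$, \eqref{eq:two-sided} shows that every stochastic $\omega$
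has $K(K(\omega))\le g_1(\alpha)$, for a computable $g_1$.
Separating the cases $K(\omega)\le\alpha$ and $K(\omega)>\alpha$
and using \eqref{eq:counting} and \eqref{eq:compress}, we get
$R\le\delta(\alpha)+O(\delta_{g_1}(\alpha))\lesssim\delta^-(\alpha)$.
This proves the first statement.

Suppose that $G$ as in the second statement exists; we may assume that $G(j)\ge j$.
We use bits of $W$ as part of a self-delimiting description, as in \cite{Miller/Yu:2008}.
A machine given $j$ reads the bits of $W$ from left to right and computes $G(j)$.
It reads on until the string $x$ read so far satisfies $0.x>W_{G(j)}$,
and it outputs the least $N$ with $W_N\ge0.x$.
Then $N>G(j)$, $K(N)\le K(j)+|x|+O(1)$, and $\rho(N)<2^{-|x|}$.
For large $j$ we have $K(N)\le N-1$, and so
\[
  \delta(N-1)\ge\m(N)\gtrsim2^{-K(j)}\rho(N)\gtrsim2^{-K(j)}\tau(N-1),
\]
by \eqref{eq:rho} and $\tau(N)\sim\tau(N-1)$.
This contradicts $\delta(N-1)\le2^{-j}\tau(N-1)$.
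\qed

\subsection{Proof of Theorem~\ref{thm:quasi}}
\label{app:quasi}

It suffices to treat $\beta=0$.
For an elementary $Q$ let
\[
  G_Q:=\bigl\{\omega\st Q(\omega)\ge2^{-K(\omega\mid Q)}\bigr\}.
\]
The elements of $G_Q$ are $(K(Q),0)$-quasi-stochastic.
The least number outside the support of $Q$ has bounded complexity given $Q$.
So, by Kraft's inequality, there is a constant $\epsilon>0$ such that
the sum of $2^{-K(\omega\mid Q)}$ over the support of $Q$ is at most $1-\epsilon$.
Hence $Q(G_Q)\ge\epsilon$ for all $Q$.

Let $K_u$ be computable approximations decreasing to $K$,
and let $G_{Q,u}$ consist of the $\omega$ in the support of $Q$
with $Q(\omega)\ge2^{-K_u(\omega\mid Q)}$.
These finite sets contain $G_Q$ and equal it for large $u$.

Given $r\in\N_0$, we list measures in stages.
At stage $u$, let $A_u$ be the set of $\omega\in[u]$
that lie in $G_{Q,u}$ for none of the measures $Q$ listed earlier.
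If $\m_u(A_u)>2^{-r}$, list the elementary measure $Q:=\m_u(\,\cdot\mid A_u)$.
For this $Q$ we have $G_Q\subseteq A_u$ and
\[
  \m(G_Q)\ge\m_u(G_Q)=Q(G_Q)\,\m_u(A_u)\ge\epsilon2^{-r}.
\]
All later sets $A_{u'}$ avoid $G_Q$.
So the sets $G_Q$ of the listed measures are disjoint,
and at most $2^r/\epsilon$ measures are listed.

Let $G$ be the union of these sets.
For all large $u$ we have $A_u=[u]\setminus G$ and nothing is listed,
so $\m_u([u]\setminus G)\le2^{-r}$.
In the limit, $\m(\N\setminus G)\le2^{-r}$.
Now take $r:=\alpha-K(\alpha)-d$, with $d$ from Lemma~\ref{lem:list};
if $r<0$, the theorem is trivial.
All listed measures have complexity at most $\alpha$,
and so $\NNN^{\mathrm{q}}_{\alpha,0}\subseteq\N\setminus G$.
\qed

\end{document}
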